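# Quasilinear waves with thick damping: global existence and optimal decay without geometric control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved small-data global existence and decay for quasilinear wave systems on $\mathbb R^d$ whose damping is uniformly positive outside a compact set. We show that it suffices for the damping to be uniformly positive on a relatively dense family of balls of any fixed radius. Neither periodicity nor the geometric control condition is needed. We obtain the decay rates of the heat equation in every dimension, with matching lower bounds. The key step is an observability inequality for the free Schrödinger equation from every such family of balls, in any positive time.

## 1. Introduction

For $u:[0,\infty)\times\mathbb R^d\to\mathbb R^m$, $d,m\ge1$, consider
$$u_{tt}-\Delta u+B(x)u_t=F:=\operatorname{div}G(\nabla u),\qquad (u,u_t)|_{t=0}=(u_0,u_1).\tag{1}$$
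The matrix $B(x)$ is real, symmetric and nonnegative. It is smooth and bounded together with all its derivatives. We assume $G=W'$, where $W\in C^\infty(\mathbb R^{m\times d})$ and $W(\xi)=O(|\xi|^3)$ at $0$. The system of [20] is the case where $m=d$ and $W$ is a cubic form.

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $\partial=(\partial_t,\nabla)$ and $\langle t\rangle=1+t$. Put
$$s_0=[d/2]+3,\qquad s_1=[d/2]+6,\qquad g=Bu_0+u_1 .$$
Let $b(x)$ be the least eigenvalue of $B(x)$. It is a Lipschitz function. Consider three conditions.

- **(W)** $b\ge b_0>0$ outside some ball.
- **(GCC)** There are $T,c>0$ with $\int_0^Tb(x+t\theta)\,dt\ge c$ for all $x$ and all unit vectors $\theta$.
- **(T)** There are $R,c>0$ with $\int_{|y-x|\le R}b(y)\,dy\ge c$ for all $x$.

Then (W) ⇒ (GCC) ⇒ (T). The thickness condition (T) holds if one places a fixed, arbitrarily narrow bump at an arbitrary position in each unit cube. For $d\ge2$ it allows whole lines that never meet the damping. For $d=1$ it is equivalent to the geometric control condition (GCC).

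### Previous results

**Quasilinear equations.** Under (W), Watanabe [20] proved global existence for data small in $H^{s_0}\times H^{s_0-1}$. For data in $H^s\times H^{s-1}$ and $k\le s-s_0$, he obtained
$$\|\partial_t^ku\|_{H^{s-k}}+\|\partial_t^{k+1}u\|_{H^{s-k-1}}\lesssim\langle t\rangle^{-k-1/2},\qquad \|\partial\partial_t^ku\|\lesssim\langle t\rangle^{-k-1},$$
and $\|\Delta u\|\lesssim\langle t\rangle^{-3/2}$ if $s>s_0$. These bounds require one of the following hypotheses.

- (H1) $d\ge3$ and $g\in L^p$ for some $1\le p\le 2d/(d+2)$.
- (H2) $d\ge3$ and $|x|g\in L^2$.
- (H3) $d\le2$, $|x|g\in L^1$ and $\int g=0$.

His sequel [21] treats exterior domains, time-dependent damping and non-divergence nonlinearities, which we do not consider. There too the damping may vanish only in a compact region.

**Linear scalar equations.** Heat-like decay was proved in [1, 16] for damping positive near infinity. Joly and Royer [10] proved it for asymptotically periodic damping under (GCC). Under (T) alone, Burq and Joly [3] obtained logarithmic decay for the damped Klein–Gordon equation. Wunsch [22] improved this to polynomial decay when the damped set contains a periodic open set.

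**Schrödinger observability.** It is known from thick sets when $d=1$ [9] and from periodic open sets [19, 22]. Recent sufficient conditions in higher dimensions are thickness at finer and finer scales near infinity [13] and the comb geometric control condition of Green and Kleinhenz [7].

### Results

**Theorem 1 (global existence).** Assume (T). There is $\delta>0$, depending only on $d,m,B,W$, with the following property. Let $(u_0,u_1)\in H^s\times H^{s-1}$, with $s$ an integer, and suppose that either

- (a) $s\ge s_1$ and $\|u_0\|_{H^{s_1}}+\|u_1\|_{H^{s_1-1}}\le\delta$; or
- (b) (GCC) holds, $s\ge s_0$, and $\|\nabla u_0\|_{H^{s_0-1}}+\|u_1\|_{H^{s_0-1}}\le\delta$.

Then (1) has a unique solution $u\in\bigcap_{j=0}^sC^j([0,\infty);H^{s-j})$. The norm $\|\partial u\|_{H^{s-1}}$ is bounded, and $\|\partial u\|\lesssim\langle t\rangle^{-1/2}$.

For $1\le p\le2$ and $\ell\in\{0,1\}$, say that $h\in L^2$ has *type* $(p,\ell)$ if, for some constant $[h]$,
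$$|\langle h,\phi\rangle|\le[h]\,\|\nabla^\ell\phi\|_{p'}\qquad(\phi\in H^\infty).$$
Every $h\in L^2\cap L^p$ has type $(p,0)$. Put
$$\gamma_{p,\ell}=\frac d2\Big(\frac1p-\frac12\Big)+\frac\ell2 .$$

**Theorem 2 (decay).** Assume case (b), or case (a) with data in $H^\infty$, in which case $s$ may be taken arbitrarily large. Let $g$ have type $(p,\ell)$. Put $\gamma=\gamma_{p,\ell}$ if $u_0\in L^p$, and $\gamma=\min(\gamma_{p,\ell},1)$ otherwise. Then, for $0\le k\le s-2$,
$$\|\partial_t^ku\|\lesssim\langle t\rangle^{-\gamma-k},\qquad \|\partial\partial_t^ku\|_{H^{s-1-k}}\lesssim\langle t\rangle^{-\gamma-k-1/2},\qquad\|\Delta u\|\lesssim\langle t\rangle^{-\gamma-1}.$$
For data in $H^\infty$ we also have $\|u\|_\infty\lesssim\langle t\rangle^{-\gamma-d/4}$. The constants depend on the data, but no further smallness is required.

**Theorem 3 (optimality).**

(i) In Theorem 2, suppose $u_0,u_1\in L^1$ and $\int g\ne0$. Then, for large $t$,
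$$\|u\|\asymp t^{-d/4},\qquad\|\nabla u\|\asymp t^{-d/4-1/2},\qquad\|u_t\|\asymp\|\Delta u\|\asymp t^{-d/4-1}.$$

(ii) Let $B=bI$ and $G=0$, and fix nonzero data in $C_c^\infty$. The energy tends to zero uniformly over all translates of these data if and only if (T) holds.

**Theorem 4 (observability).** Let $\omega\subset\mathbb R^d$ be open. Suppose that, for some $r,R>0$, every ball of radius $R$ contains a ball of radius $r$ lying in $\omega$. Then for every $T>0$ there is $C$ such that
$$\|f\|^2\le C\int_0^T\|e^{it\Delta}f\|_{L^2(\omega)}^2\,dt\qquad(f\in L^2).$$

### What is new

Case (b) of Theorems 1 and 2 contains both main theorems of [20], at the same regularity. It replaces (W) by (GCC), and it removes the smallness of $\|u_0\|$, which [20] describes as needed.

The rates in [20] correspond to $\gamma=1/2$. Hypothesis (H2) gives type $(2,1)$ by Hardy's inequality, so $\gamma=1/2$. Hypothesis (H1) gives $\gamma\ge1/2$, strictly unless $p=2d/(d+2)$. Hypothesis (H3) gives type $(1,1)$, so $\gamma=3/4$ for $d=1$ and $\gamma=1$ for $d=2$.

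Case (a) dispenses with geometric control, at the price of three more derivatives for existence and smooth data for the sharp rates. To my knowledge, these rates under (T) are new for $d\ge2$ even for the linear scalar equation, and Theorem 4 is new for $d\ge2$.

## 2. Proof of Theorem 4

We take weak limits of phase-space translates. This idea comes from Beurling's work on sampling; see [8] for its use in time-frequency analysis.

For $z=(y,\xi)\in\mathbb R^{2d}$, let $\pi(z)f(x)=e^{i\xi\cdot x}f(x-y)$ and $\Phi_tz=(y+2t\xi,\xi)$. Up to scalar factors of modulus one,
$$\pi(z)\pi(z')=\pi(z+z'),\qquad e^{it\Delta}\pi(z)=\pi(\Phi_tz)e^{it\Delta}.$$
Normalize a Gaussian $\varphi$ so that $Vf(z)=\langle f,\pi(z)\varphi\rangle$ is an isometry from $L^2(\mathbb R^d)$ into $L^2(\mathbb R^{2d})$. Let $\mu(z)=c(1+|z|)^{-2d-1}$ have integral one, and define
$$|f|_*^2=\int\mu\,|Vf|^2\,dz.$$
Fubini's theorem and the Cauchy–Schwarz inequality give
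$$\int|\pi(z)^*f|_*^2\,dz=\|f\|^2,\qquad|\langle f,\phi\rangle|\le|f|_*\,\|\mu^{-1/2}V\phi\|_{L^2(\mathbb R^{2d})}.\tag{2}$$
The last factor is a continuous seminorm of $\phi\in\mathcal S$.

**Step 1: a nonzero limit.** Suppose the theorem fails. Choose $f_n$ with
$$\|f_n\|=1,\qquad\int_0^T\|1_\omega e^{it\Delta}f_n\|^2dt\le4^{-n},$$
and put
$$H_n(z)=|\pi(z)^*f_n|_*^2+4^n\int_0^T|\pi(\Phi_tz)^*1_\omega e^{it\Delta}f_n|_*^2\,dt .$$
Since $\Phi_t$ preserves measure, (2) gives $\int H_n\le2<3\int|Vf_n|^2$. So there is $z_n=(y_n,\xi_n)$ with $H_n(z_n)<3|Vf_n(z_n)|^2$. Set
$$h_n=\frac{\pi(z_n)^*f_n}{Vf_n(z_n)},\qquad\omega_n(t)=\omega-y_n-2t\xi_n .$$
Then
$$\langle h_n,\varphi\rangle=1,\qquad|h_n|_*^2\le3,\qquad\int_0^T|1_{\omega_n(t)}e^{it\Delta}h_n|_*^2\,dt\le3\cdot4^{-n}.$$
By (2), a subsequence of $h_n$ converges in $\mathcal S'$ to some $h$, and $\langle h,\varphi\rangle=1$. Along it, $e^{it\Delta}h_n\to e^{it\Delta}h$ in $\mathcal S'$ for every $t$. The bounds $3\cdot4^{-n}$ are summable, so
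$$1_{\omega_n(t)}e^{it\Delta}h_n\to0\quad\text{in }\mathcal S'\text{ for almost every }t\in[0,T].$$

**Step 2: vanishing on a fixed ball.** Fix such a $t$. Each $\omega_n(t)$ contains a ball of radius $r$ inside $\{|x|\le R\}$. Along a further subsequence, depending on $t$, the centres converge. These sets then eventually contain a common ball $D$ of radius $r/2$ with rational centre. Hence $e^{it\Delta}h=0$ on $D$.

There are only countably many such balls. For one of them, still called $D$, the closed set $\{t\in[0,T]:e^{it\Delta}h=0\text{ on }D\}$ therefore has positive measure.

**Step 3: uniqueness.** Let $\phi\in C_c^\infty(D)$. The function
$$t\mapsto\langle e^{it\Delta}h,\phi\rangle=\langle e^{-it|\xi|^2}\hat h,\hat\phi\rangle$$
is continuous and polynomially bounded on $\operatorname{Im}t\le0$, and holomorphic in the interior. After division by a power of $t-i$ it is bounded. It vanishes on a boundary set of positive measure, so it vanishes identically by the F. and M. Riesz uniqueness theorem.

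Taking $t=-i$ shows that $e^{\Delta}h=0$ on $D$. Since $e^\Delta h$ is real analytic, it is zero everywhere. Thus $e^{-|\xi|^2}\hat h=0$ and $h=0$, a contradiction. ∎

Assume (T) from now on, except in the proof of Theorem 3(ii). Since $b$ is Lipschitz, Theorem 4 applies to $\omega=\{b>c\}$ for some $c>0$. For real $\lambda$ and $v\in H^2$ we have $\|e^{it\Delta}v-e^{-it\lambda}v\|\le t\|(\Delta+\lambda)v\|$. Applying Theorem 4 to each component, as in [15], gives
$$\|v\|\lesssim\|(\Delta+\lambda)v\|+\|B^{1/2}v\|,\qquad\text{uniformly in }\lambda\in\mathbb R.\tag{3}$$

## 3. Linear estimates

Let $\mathcal H^r=H^{r+1}\times H^r$ and $\mathcal L(v,w)=(w,\Delta v-Bw)$. The operator $\mathcal L$ generates a group on each $\mathcal H^r$. For $t\ge0$ the energy does not increase, so $e^{t\mathcal L}$ grows at most linearly on $\mathcal H^0$.

**Proposition 5.** Let $k\ge0$ be an integer, $0\le a\le k$, $r\in\mathbb R$ and $r'>r+k+2a$. Then
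$$\|\mathcal L^ke^{t\mathcal L}\|_{\mathcal H^{r'}\to\mathcal H^r}\lesssim\langle t\rangle^{-a}\qquad(t\ge0).$$

*Proof.* We pass from (3) to a resolvent bound as in [22], and then use a contour integral and the moment inequality, in the spirit of [2].

*Resolvent bound.* Let $\operatorname{Re}z\ge0$, $z\ne0$, $\tau=\operatorname{Im}z$ and $\Lambda(z)=z^2+zB-\Delta$. Suppose $\Lambda(z)v=h$. Pairing with $zv$ and with $v$, and taking real parts, gives
$$|z|\operatorname{Re}z\,\|v\|^2+|z|\|B^{1/2}v\|^2\le\|h\|\|v\|,\qquad\|\nabla v\|^2\le|z|^2\|v\|^2+\|h\|\|v\|.\tag{4}$$
Since $|z^2+\tau^2|\le2|z|\operatorname{Re}z$, we get $\|(\Delta+\tau^2)v\|\le3\|h\|+|z|\|Bv\|$. By (3) and (4),
$$\|v\|\lesssim\|h\|+(1+|z|)|z|^{-1/2}\|h\|^{1/2}\|v\|^{1/2}.$$
Hence $\|v\|\lesssim(|z|^{-1}+|z|)\|h\|$. The same holds for the adjoint $\Lambda(\bar z)$, so $\Lambda(z)$ is invertible. Put $M(z)=|z|^{-1}+|z|^2$. By (4) and duality, $\Lambda(z)^{-1}$ has norm $O(M(z))$ from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$.

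The solution of $(z-\mathcal L)(v,w)=(h_0,h_1)$ is
$$v=\Lambda(z)^{-1}((z+B)h_0+h_1),\qquad w=zv-h_0=\Lambda(z)^{-1}(\Delta h_0+zh_1).$$
For $|z|\le1$, use the first formula. For $|z|\ge1$, estimate $w$ by the last formula, then $zv=w+h_0$, and then $\nabla v$ by (4). This gives
$$\|(z-\mathcal L)^{-1}\|_{\mathcal H^0\to\mathcal H^0}\lesssim M(z).$$
By a Neumann series, the bound extends to all $z\ne0$ with $\operatorname{Re}z\ge-c\min(|\tau|,\tau^{-2})$, for a small $c>0$.

*Contour integral.* Let $t\ge1$ and $n=3k+4$. Laplace inversion gives
$$\mathcal L^k(2-\mathcal L)^{-n}e^{t\mathcal L}=\frac1{2\pi i}\int_{\operatorname{Re}z=1}\frac{z^ke^{tz}}{(2-z)^n}(z-\mathcal L)^{-1}dz .$$
Move the contour to $z=t^{-1}+i\tau-c\min(|\tau|,\tau^{-2})$, on which $|z|\asymp t^{-1}+|\tau|$. The norm of the integral is at most a constant times
$$\int_0^1(t^{-1}+\tau)^{k-1}e^{-ct\tau}d\tau+\int_1^\infty\tau^{-2k-2}e^{-ct/\tau^2}d\tau\lesssim t^{-k}.$$
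By elliptic regularity and duality, $2-\mathcal L:\mathcal H^{r+1}\to\mathcal H^r$ is an isomorphism, and it commutes with the group. Therefore
$$\|\mathcal L^ke^{t\mathcal L}\|_{\mathcal H^{r+3k+4}\to\mathcal H^r}\lesssim\langle t\rangle^{-k}\tag{5}$$
for integer $r$, and by interpolation for real $r$.

*Reducing the loss.* For data in $\mathcal H^0$, (5) with $k=0$ bounds the $H^{-3}$ norm of the solution, and the energy bounds its first derivatives in $L^2$. So $(e^{t\mathcal L})_{t\ge0}$ is bounded on $\mathcal H^0$, and hence on every $\mathcal H^r$. The moment inequality for generators of bounded semigroups then gives, for $j>k$,
$$\|\mathcal L^kU\|_{\mathcal H^r}\lesssim\|U\|_{\mathcal H^r}^{1-k/j}\|\mathcal L^jU\|_{\mathcal H^r}^{k/j}.$$
Let $U$ have Fourier support where $1+|\xi|\asymp\lambda$. Boundedness, the moment inequality, and (5) with $j$ in place of $k$ yield
$$\|\mathcal L^ke^{t\mathcal L}U\|_{\mathcal H^r}\lesssim\min\big(\lambda^k,\langle t\rangle^{-k}\lambda^{3k+4k/j}\big)\|U\|_{\mathcal H^r}\lesssim\langle t\rangle^{-a}\lambda^{k+2a+4k/j}\|U\|_{\mathcal H^r}.$$
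Take $j$ large and sum over dyadic $\lambda\ge1$. ∎

Let $S(t)h$ be the solution of the linear equation with data $(0,h)$. The Laplace transform of $S$ is $\Lambda(z)^{-1}$, which is self-adjoint for $z>0$. Hence $S(t)$ is self-adjoint. Solutions of (1) satisfy
$$u(t)=S(t)g+S'(t)u_0+D(t),\qquad D(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau.\tag{6}$$

**Proposition 6.** Let $k\ge0$, $1\le p\le2$ and $j,\ell\in\{0,1\}$. For $N$ large enough, depending on $k$ and $d$,
$$\|\nabla^\ell\partial_t^kS(t)h\|_{p'}\lesssim\langle t\rangle^{-\gamma_{p,\ell}-k}\|h\|_{H^N}.\tag{7}$$
If $h$ has type $(p,\ell)$, then
$$\|\partial^j\partial_t^kS(t)h\|_{H^{-N}}\lesssim\langle t\rangle^{-\gamma_{p,\ell}-k-j/2}[h].\tag{8}$$

*Proof.* Proposition 5 gives (7) for $p'=2$, $\ell=0$ and all $k$. With $w=\partial_t^kS(t)h$ and $\lambda=\langle t\rangle^{-1}$, the equation reads
$$w=(\lambda-\Delta)^{-1}(\lambda w-w_{tt}-Bw_t).$$
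If $0\le1/q_1-1/q_2<1/d$, Young's inequality and scaling give
$$\|\nabla^\ell(\lambda-\Delta)^{-1}\|_{L^{q_1}\to L^{q_2}}\lesssim\lambda^{-1+\frac\ell2+\frac d2(\frac1{q_1}-\frac1{q_2})}.$$
So (7) in $L^{q_1}$, for $\ell=0$ and all $k$, implies (7) in $L^{q_2}$, for $\ell=0,1$ and all $k$. Every $p'\in[2,\infty]$ is reached in $d$ steps.

Estimate (8) with $j=0$ is the dual of (7). For $j=1$ use in addition $\|\nabla w\|_{H^{-N}}^2\le\|w\|_{H^{-N}}\|\Delta w\|_{H^{-N}}$ and $\Delta w=w_{tt}+Bw_t$. ∎

The last argument works in any $H^r$. With Proposition 5 and duality it gives, for a fixed $N$ and all real $r$,
$$\|\nabla S(t)\|_{H^{r+N}\to H^r}+\|S(t)\operatorname{div}\|_{H^{r+N}\to H^r}\lesssim\langle t\rangle^{-1/2}.\tag{9}$$

## 4. Nonlinear energy estimates

For small $\nabla u$, (1) is a symmetrizable hyperbolic system for $(u_t,\nabla u)$. For $s\ge s_0$ it has a unique local solution in $\bigcap_jC^jH^{s-j}$. This solution continues as long as $\|\nabla u\|_\infty$ stays small and $\|\partial u\|_{H^{s-1}}$ stays bounded [11, 18].

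Put $A=W''(\nabla u)$, $\zeta=(u_t,\nabla u_t,\nabla^2u)$ and $X=\|\zeta\|_\infty$. In this section we assume
$$\|\nabla u\|_\infty+X\le\eta,\tag{10}$$
where $\eta$ is small and independent of $s$. The energy $E=\frac12\|\partial u\|^2+\int W(\nabla u)$ is comparable to $\|\partial u\|^2$, and $E'=-\|B^{1/2}u_t\|^2$.

Define
$$P=\partial_t^2-\operatorname{div}(I+A)\nabla+B\partial_t,\qquad E_A(v)=\tfrac12\|\partial v\|^2+\tfrac12\langle A\nabla v,\nabla v\rangle .$$
Then
$$E_A(v)'=-\|B^{1/2}v_t\|^2+\tfrac12\langle A_t\nabla v,\nabla v\rangle+\langle Pv,v_t\rangle.\tag{11}$$
This identity and the multiplier estimate below apply to $v\in CH^1\cap C^1L^2$ with $Pv\in L^2_{\rm loc}L^2$. They follow from the smooth case by Friedrichs mollification, since $A$ is Lipschitz.

For a space-time multi-index $\alpha$ with $1\le|\alpha|\le s-1$,
$$P\partial^\alpha u=-[\partial^\alpha,B]u_t+f_\alpha,\tag{12}$$
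where $f_\alpha$ is a linear combination of components of terms
$$G^{(n)}(\nabla u)[\partial^{\beta_1}\nabla u,\dots,\partial^{\beta_n}\nabla u],\qquad n\ge2,\quad|\beta_i|\ge1,\quad\textstyle\sum|\beta_i|=|\alpha|+1 .$$
For $0\le k\le s-1$ put
$$Z_k=\|\partial\partial_t^ku\|_{H^{s-1-k}},\qquad\Pi_k=\sum_{n=2}^s\ \sum_{\substack{k_1+\dots+k_n=k\\ k_i\ge0}}Z_{k_1}\cdots Z_{k_n}.$$

**Lemma 7.** Under (10), the following hold with constants depending on $s$.

1. $Z_k\lesssim Z_0$ and $\|f_\alpha\|\lesssim X\|\partial u\|_{H^{|\alpha|}}$.
2. If $\alpha$ contains $k$ time derivatives, then $\|f_\alpha\|\lesssim\Pi_k$. Also $\|\partial_t^kG(\nabla u)\|_1\lesssim\Pi_k$ for $k\le s-2$.
3. $Z_0(t)\le CZ_0(0)\exp\big(C\int_0^tX\big)$.

*Proof.* (1) Call $c(x,\nabla u)\nabla^{j_1}\zeta\cdots\nabla^{j_n}\zeta$ a monomial of degree $n\ge1$ and order $\sum j_i$. Here $c$ and its derivatives are bounded for $|\nabla u|\le1$.

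By the equation, every second derivative of $u$ is a sum of monomials of order $0$. Hence $\partial\zeta$ is a sum of monomials of order at most $1$. By induction, $\partial^\beta u$ with $|\beta|\ge2$ is a sum of monomials of order at most $|\beta|-2$. So $f_\alpha$ is a sum of monomials of degree at least $2$ and order at most $|\alpha|-1$. Both claims follow from the Gagliardo–Nirenberg–Moser inequality
$$\|\nabla^{j_1}h\cdots\nabla^{j_n}h\|\lesssim\|h\|_\infty^{n-1}\|\nabla^{j_1+\dots+j_n}h\|.\tag{13}$$

(2) We use the Sobolev product rule
$$\|h_1\cdots h_n\|\lesssim\prod\|h_i\|_{H^{\sigma-a_i}}\qquad\Big(\sigma>\tfrac d2,\ a_i\ge0,\ \sum a_i\le\sigma\Big).$$
Taking $\sigma=s-2$ and $a_i=|\beta_i|-1$ bounds $f_\alpha$. Next, $\|G(\nabla u)\|_1\lesssim Z_0^2$ and $\|A\nabla\partial_t^ku\|_1\lesssim Z_0Z_k$. Every other term of $\partial_t^kG(\nabla u)$ has at least two differentiated factors. Put one of them in $L^2$ and apply the product rule to the rest.

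(3) Let $Y_n=\sum_{|\beta|\le n}\|\partial\partial^\beta u\|$. Take $1\le n\le s-1$ and $|\alpha|=n-1$. Use (12), or the equation itself if $\alpha=0$. Part 1 and the smallness of $A$ give
$$\|\nabla^2\partial^\alpha u\|\le2\|\partial_t^2\partial^\alpha u\|+CY_{n-1}.$$
Repeatedly trading two space derivatives for two time derivatives yields $Y_n\lesssim\|\partial\partial_t^nu\|+Y_{n-1}$. Together with part 1,
$$\tilde E:=E+\sum_{k=1}^{s-1}E_A(\partial_t^ku)\asymp Z_0^2 .$$
Since $[\partial_t^k,B]=0$, (11), (12) and part 1 give $\tilde E'\lesssim X\tilde E$. Apply Gronwall's lemma. ∎

By part 3, the solution continues in $H^s$ as long as (10) holds.

Under (GCC), strong norms are controlled by arbitrarily weak ones. This is a damping estimate of the kind used by Mascia and Zumbrun [14]. The multiplier comes from averaging along rays, as in [17].

**Lemma 8.** Assume (GCC) and (10). Fix $N\ge0$ and put $z_k=\|\partial\partial_t^ku\|_{H^{-N}}$. For $0\le k\le s-2$ and $t\ge t_0$,
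$$Z_k(t)^2\lesssim e^{-c(t-t_0)}Z_k(t_0)^2+z_k(t)^2+\int_{t_0}^te^{-c(t-\tau)}(z_k^2+\Pi_k^2)\,d\tau.\tag{14}$$
For $k=0$, the term $\Pi_0$ can be omitted if $X\le\eta_s$ on $[t_0,t]$, for a suitable $\eta_s>0$.

*Proof.* Mollify $(b-\epsilon)_+$ at a sufficiently small scale, with $\epsilon$ small. This gives a smooth function $\tilde b$ with bounded derivatives such that $0\le\tilde b\le b$ and $\tilde b$ satisfies (GCC). For $|\theta|=1$ set
$$e(x,\theta)=\frac1{2T}\int_0^T(T-\tau)\big[\tilde b(x+\tau\theta)-\tilde b(x-\tau\theta)\big]d\tau .$$
Integration by parts gives, for some $\kappa>0$,
$$\theta\cdot\nabla_xe=\frac1{2T}\int_{-T}^T\tilde b(x+\tau\theta)\,d\tau-\tilde b(x)\ge4\kappa-\tilde b(x).$$
Let $q\in S^1_{1,0}$ be a real symbol equal to $|\xi|e(x,\xi/|\xi|)$ for $|\xi|\ge1$. Let $Q=i\operatorname{Op}^w(q)$, which is scalar and skew-adjoint. Since $[\Delta,Q]=-2\operatorname{Op}^w(\xi\cdot\nabla_xq)$, Gårding's inequality gives
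$$\operatorname{Re}\langle\Delta v,Qv\rangle\le-2\kappa\|\nabla v\|^2+\int\tilde b|\nabla v|^2+C\|v\|^2 .$$

The Calderón–Coifman–Meyer commutator theorem [6] states that $\|[Q,A]\|_{L^2\to L^2}\lesssim\|A\|_{W^{1,\infty}}$ for $Q\in\operatorname{Op}S^1_{1,0}$. Since $A$ is symmetric and $[\nabla,Q]$ has order one,
$$|\operatorname{Re}\langle\operatorname{div}A\nabla v,Qv\rangle|\le\tfrac12|\langle[Q,A]\nabla v,\nabla v\rangle|+|\langle A\nabla v,[\nabla,Q]v\rangle|\lesssim\eta\|v\|_{H^1}^2 .$$
Put $J(v)=\operatorname{Re}\langle v_t,Qv+(\tilde b-\kappa)v\rangle$. In $J'$ we have $\operatorname{Re}\langle v_t,Qv_t\rangle=0$, and the second multiplier has main contribution $\int(\tilde b-\kappa)(|v_t|^2-|\nabla v|^2)$. Hence
$$J'\le-\kappa\|\partial v\|^2+\|B^{1/2}v_t\|^2+C\eta\|v\|_{H^1}^2+C\big(\|v\|+\|B^{1/2}v_t\|+\|Pv\|\big)\|v\|_{H^1}.$$
Let $\mathcal E(v)=K(E_A(v)+\|v\|^2)+J(v)$. Choose first $K$ large and then $\eta$ small. By (11) and Young's inequality,
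$$\mathcal E(v)\asymp\|v\|^2+\|\partial v\|^2,\qquad\mathcal E(v)'+c\,\mathcal E(v)\lesssim\|v\|^2+\|Pv\|^2 .$$

Let $\mathcal E_k$ be the sum of $\mathcal E(\partial^\alpha u)$ over all $\alpha$ with $|\alpha|\le s-1$ that contain exactly $k$ time derivatives and at least one space derivative. Then $\mathcal E_k\lesssim Z_k^2\lesssim\mathcal E_k+z_k^2$. By (12),
$$\mathcal E_k'+c\,\mathcal E_k\lesssim\|\partial\partial_t^ku\|_{H^{s-2-k}}^2+\sum_\alpha\|f_\alpha\|^2 .$$
The first term on the right is at most $\epsilon Z_k^2+C_\epsilon z_k^2$ for every $\epsilon>0$. The second is $O(\Pi_k^2)$. This proves (14). For $k=0$ the second term is also $O(X^2Z_0^2)$, so it is absorbed when $X$ is small. ∎

## 5. Proof of Theorem 1

Put
$$\gamma_*=\gamma_{1,1}=\frac d4+\frac12\ge\frac34 .$$
Note that $\partial_t^kF$ has type $(1,1)$, with constant $\|\partial_t^kG(\nabla u)\|_1$.

### Case (b)

Fix $N$ as in Proposition 6 for $k=0$. First take $s=s_0$ in the definition of $Z_0$. Then $\|\nabla u\|_\infty+X\lesssim Z_0$.

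While $Z_0$ is below a small fixed constant, monotonicity of $E$ gives $z_0\le\|\partial u\|\lesssim\delta$. Lemma 8, without $\Pi_0$, then gives $Z_0\le C\delta$. For small $\delta$, a continuity argument shows that this bound persists. So the solution is global, and it keeps any higher regularity by Lemma 7.

By (6) and (8),
$$z_0(t)\le C_0\langle t\rangle^{-1/2}+C\delta\int_0^t\langle t-\tau\rangle^{-5/4}Z_0(\tau)\,d\tau ,$$
where only $C_0$ depends on the data. Insert this in (14), without $\Pi_0$. The quantity $\mathcal M(T)=\sup_{t\le T}\langle t\rangle^{1/2}Z_0(t)$ satisfies $\mathcal M\le C_0'+C\delta\mathcal M$. Hence $Z_0\lesssim\langle t\rangle^{-1/2}$.

In particular $X\to0$. For larger $s$ we may therefore use (14) without $\Pi_0$ from some time $t_0$ on. This gives $\|\partial u\|_{H^{s-1}}\lesssim\langle t\rangle^{-1/2}$.

### Case (a)

For $d=1$ this is contained in (b), so let $d\ge2$. We combine an energy bound for high norms with decay of lower norms, following the scheme of Klainerman and Ponce [12]. Set
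$$\sigma=\frac d2+\frac18,\qquad r=\frac d2+\frac{13}4,\qquad\theta=1-\frac{r+1}{s_1-1}>0,\qquad\nu=\min\Big(\frac\theta4,\frac1{32}\Big).$$
Then $r>\sigma+3+2\nu$. With $U=(u,u_t)$, let
$$\mathcal N=\sup_{t\le T}\Big(\|u\|+\|\partial u\|_{H^{s_1-1}}+\langle t\rangle\|\mathcal LU\|_{\mathcal H^\sigma}+\langle t\rangle^{1+\nu}\|\mathcal L^2U\|_{\mathcal H^{\sigma-1}}\Big).$$
Suppose $\mathcal N$ is small enough to imply (10). Write $y=\Delta u-Bu_t$, so that $\mathcal LU=(u_t,y)$ and $\mathcal L^2U=(y,\Delta u_t-By)$. For $t\le T$,
$$\|u_t\|+\|\Delta u\|_{H^\sigma}\lesssim\mathcal N\langle t\rangle^{-1},\qquad\|y\|_{H^\sigma}+\|\Delta u_t\|_{H^{\sigma-1}}\lesssim\mathcal N\langle t\rangle^{-1-\nu}.$$

*The top norm.* Split $u_t$ at frequency $\lambda=\langle t\rangle^{-\nu/4}$. For $q\in\{2d,\infty\}$, the Bernstein and Sobolev inequalities give
$$\|u_t\|_{W^{1,q}}\lesssim\lambda^{1/2}\|u_t\|+\lambda^{-2}\|\Delta u_t\|_{H^{\sigma-1}}\lesssim\mathcal N\langle t\rangle^{-1-\nu/8}.$$
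The operator $\nabla^2\Delta^{-1}$ is bounded on $H^\sigma$ and on $W^{1,2d}$, and both spaces embed in $L^\infty$. Since $\Delta u=y+Bu_t$,
$$\|\nabla^2u\|_\infty\lesssim\|y\|_{H^\sigma}+\|u_t\|_{W^{1,2d}}.$$
Thus $X\lesssim\mathcal N\langle t\rangle^{-1-\nu/8}$, and Lemma 7 gives $\|\partial u\|_{H^{s_1-1}}\lesssim\delta$.

*The other norms.* Split $\int|\xi||\hat u|\,d\xi$ at $|\xi|=\langle t\rangle^{-1}$ and use the Cauchy–Schwarz inequality. Since $d\ge2$,
$$\|\nabla u\|_\infty\lesssim\langle t\rangle^{-1}\|u\|+\log^{1/2}(2+t)\|\Delta u\|_{H^\sigma}\lesssim\mathcal N\langle t\rangle^{-1}\log^{1/2}(2+t).$$
Also $\|\nabla u\|^2\le\|u\|\|\Delta u\|\lesssim\mathcal N^2\langle t\rangle^{-1}$. Interpolation with the top norm gives $\|\nabla u\|_{H^{r+1}}\lesssim\mathcal N\langle t\rangle^{-\theta/2}$. Since $G$ vanishes to second order, Moser's estimate [18] gives
$$\|F\|_{H^r}\lesssim\|\nabla u\|_\infty\|\nabla u\|_{H^{r+1}}\lesssim\mathcal N^2\langle t\rangle^{-1-\nu}.$$
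Now write
$$U(t)=e^{t\mathcal L}U(0)+\int_0^te^{(t-\tau)\mathcal L}(0,F(\tau))\,d\tau,$$
and apply Proposition 5 with $(k,a)=(0,0)$, $(1,1)$ and $(2,1+\nu)$, and with source space $\mathcal H^r$. Convolution with $\langle t\rangle^{-1-\nu}$ preserves the rate $\langle t\rangle^{-a}$ for $0\le a\le1+\nu$. We conclude that
$$\mathcal N\le C\delta+C\mathcal N^2 .$$

By continuity, $\mathcal N\le2C\delta$ for all $T$ if $\delta$ is small. So the solution is global, $\|\partial u\|\lesssim\langle t\rangle^{-1/2}$, and $X\in L^1(0,\infty)$. Lemma 7 then bounds $\|\partial u\|_{H^{s-1}}$. ∎

## 6. Proof of Theorem 2

Let $t\ge1$. Write $O(t^{-a+})$ for a quantity that is $O(t^{-a+\epsilon})$ for every $\epsilon>0$. Fix $s$, and take $N$ large enough for Proposition 6 with all $k\le s$. Note that $\gamma\le\gamma_*$.

Let $j\in\{0,1\}$ and $k\le s-2$. By (8),
$$\|\partial^j\partial_t^k(S(t)g+S'(t)u_0)\|_{H^{-N}}\lesssim t^{-\gamma-k-j/2}.\tag{15}$$
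For the second term we used that $u_0$ has type $(p,0)$ if $u_0\in L^p$, and type $(2,0)$ in any case.

Splitting the Duhamel integral at $t/2$ gives
$$\partial_t^kD=\int_0^{t/2}S^{(k)}(t-\tau)F\,d\tau+\sum_{i<k}S^{(k-1-i)}(t/2)F^{(i)}(t/2)+\int_{t/2}^tS(t-\tau)F^{(k)}d\tau .$$
Since $S(0)=0$, the same formula holds with $\partial D$ and $\partial S$ in place of $D$ and $S$. By (8), Lemma 7 and $\gamma_*\ge3/4$,
$$\|\partial^j\partial_t^kD\|_{H^{-N}}\lesssim t^{-\gamma_*-k-j/2}\Big[\int_0^{t/2}\Pi_0+\sum_{i<k}t^{i+1}\Pi_i(t/2)\Big]+t^{(1-j)/4}\sup_{[t/2,t]}\Pi_k.\tag{16}$$

**Step 1: almost sharp rates.** Let $a_k=\gamma+k+1/2$. We prove $Z_k=O(t^{-a_k+})$ by induction on $k$.

By Section 5 and Lemma 7, $Z_k\lesssim Z_0=O(t^{-1/2+})$. In case (a) this uses interpolation with the bounded higher norms.

Assume the claim for indices below $k$, and suppose $Z_k=O(t^{-a+})$ with $1/2\le a\le a_k$. Then
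$$\Pi_0=O(t^{-1+}),\qquad\Pi_i=O(t^{-2\gamma-i-1+})\quad(i<k),\qquad\Pi_k=O(t^{-a-1/2+}).$$
The bracket in (16) is $O(t^{0+})$. So (15) and (16) give
$$z_k=O(t^{-\min(a_k,\,a+1/2)+}).$$
The same bound holds for $Z_k$. In case (b) this follows from (14). In case (a), all Sobolev norms of $\partial\partial_t^ku$ are bounded, so interpolation gives $Z_k\le C_\epsilon z_k^{1-\epsilon}$. Finitely many repetitions reach $a=a_k$.

**Step 2: sharp rates.** Now $\Pi_i=O(t^{-2\gamma-i-1+})$ for all $i\le s-2$. The bracket in (16) is bounded if $\gamma>0$. If $\gamma=0$ it is $O(t^{0+})$, which suffices because $\gamma_*>0$. Hence
$$\|\partial^j\partial_t^ku\|_{H^{-N}}\lesssim t^{-\gamma-k-j/2}.$$
It follows that
$$\|\partial_t^ku\|\lesssim\|\partial_t^ku\|_{H^{-N}}+Z_k\lesssim t^{-\gamma-k}.$$
In case (b), (14) gives $Z_k\lesssim t^{-a_k}$.

For data in $H^\infty$, the bounds obtained so far hold for every $s$ and $k$. By the chain rule, $\partial_t^kF=O(t^{-2\gamma-k-1+})$ in every $H^r$. Therefore
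$$\|\Delta\partial_t^ku\|_{H^r}=\|\partial_t^{k+2}u+B\partial_t^{k+1}u-\partial_t^kF\|_{H^r}\lesssim t^{-\gamma-k-1}.\tag{17}$$
This settles case (a), since
$$Z_k\lesssim z_k+Z_{k+1}+\|\Delta\partial_t^ku\|_{H^{s-2-k}}\lesssim t^{-a_k}.$$

In both cases $\|F\|\le\frac12\|\Delta u\|$ by (10). As $s\ge3$, the bounds for $k=1$ are available, and
$$\|\Delta u\|\lesssim\|u_{tt}\|+\|u_t\|\lesssim t^{-\gamma-1}.\tag{18}$$

**Step 3: the uniform norm.** Let the data be in $H^\infty$. By (13) and (17),
$$\|F\|_{H^N}\lesssim\|\nabla u\|_\infty\|\Delta u\|_{H^N}\lesssim t^{-1}\|\nabla u\|_\infty .$$
Use (6) with initial time $t/2$, and (7) with $p'=\infty$. Since $\int_0^t\langle\tau\rangle^{-d/4}d\tau\lesssim t^{3/4}$,
$$\|u(t)\|_{W^{1,\infty}}\lesssim t^{-\gamma-d/4}+t^{-1/4}\sup_{[t/2,t]}\|u\|_{W^{1,\infty}}.$$
Starting from boundedness, finitely many iterations give the stated rate. ∎

## 7. Proof of Theorem 3

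### Part (i)

Here $\gamma=d/4$, and the upper bounds come from Theorem 2. Let $e$ be the unit vector in the direction of $\int g$. Choose $\phi\in C_c^\infty$ equal to $1$ on $|x|\le3$. For $\rho\ge1$ put
$$\phi_\rho=\phi(\cdot/\rho)e,\qquad w(\tau)=S(\tau)\Delta\phi_\rho .$$
For every $r$ we have $\|\Delta\phi_\rho\|_{H^r}\lesssim\rho^{d/2-2}$.

**Step 1: a local bound.** We claim that
$$|w(\tau,x)|\lesssim\rho^{-2}\qquad\text{for }|x|\le\rho,\quad\langle\tau\rangle\le\rho^2.\tag{19}$$
Let $\vartheta=\langle\tau\rangle^{1/2}/\rho\le1$. By dilating fixed functions, choose cutoffs $\chi_j$ supported in $|x|<3\rho$, with $\chi_0=1$ on $|x|\le2\rho$ and $\chi_{j+1}=1$ on $\operatorname{supp}\chi_j$.

The function $\chi_jw$ solves the linear equation with zero data and source $-2\operatorname{div}(w\otimes\nabla\chi_j)+w\Delta\chi_j$. By (9) and Proposition 5,
$$\sup_{[0,\tau]}\|\chi_jw\|_{H^r}\lesssim\vartheta\sup_{[0,\tau]}\|\chi_{j+1}w\|_{H^{r+N}}.$$
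Iterating $n$ times gives $\|w(\tau)\|_{L^2(|x|\le2\rho)}\le C_n\vartheta^n\rho^{d/2-2}$. By (7), $\|\nabla w(\tau)\|_\infty\lesssim\vartheta^{-d/2-1}\rho^{-3}$.

Compare $w(\tau,x)$ with its mean over the ball about $x$ of radius $l=\rho\vartheta^{d/2+1}\le\rho$. This gives
$$|w(\tau,x)|\lesssim l^{-d/2}\vartheta^n\rho^{d/2-2}+\rho^{-2}.$$
Taking $n\ge d(d+2)/4$ proves (19).

**Step 2: the lower bound for $u$.** The linear solution with data $(\phi_\rho,0)$ is
$$\Psi(t)=S(t)B\phi_\rho+S'(t)\phi_\rho=\phi_\rho+\int_0^tw(\tau)\,d\tau .$$
Given $t$, take $\rho=L\langle t\rangle^{1/2}$ with $L\ge1$. By (19), $|\Psi(t)-e|\le CL^{-2}$ on $|x|\le\rho$. By (7), $\|\Psi(t)\|_\infty\le CL^{d/2}$.

Fix $L$ large. Since $g\in L^1$, we get $\langle g,\Psi(t)\rangle\ge\frac12|\int g|$ for large $t$. On the other hand, self-adjointness and (8) give
$$\langle g,\Psi(t)\rangle=\langle BS(t)g+S'(t)g,\phi_\rho\rangle\lesssim t^{d/4}\|S(t)g\|_{H^{-N}}+t^{-1}.$$
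So $\|S(t)g\|_{H^{-N}}\gtrsim t^{-d/4}$. By (8) and (16), the other two terms in (6) are $O(t^{-d/4-1/2})$ in $H^{-N}$. Thus $\|u\|\gtrsim t^{-d/4}$.

**Step 3: derivatives.** Let $I(t)=\frac12\|B^{1/2}u\|^2+\langle u,u_t\rangle$. By (3) with $\lambda=0$, Step 2 and the upper bounds, $I(t)\asymp t^{-d/2}$ for large $t$. Moreover,
$$|I'|=\big|\|u_t\|^2-\|\nabla u\|^2-\langle G(\nabla u),\nabla u\rangle\big|\lesssim E .$$
Since $E$ is nonincreasing, for a large fixed $K$ we have
$$t^{-d/2}\lesssim I(t)-I(Kt)\lesssim Kt\,E(t).$$
As $\|u_t\|^2\lesssim t^{-d/2-2}$, it follows that $\|\nabla u\|\gtrsim t^{-d/4-1/2}$. Next,
$$\|\Delta u\|\ge\|\nabla u\|^2/\|u\|\gtrsim t^{-d/4-1}.$$
Finally, (18) and $\|u_{tt}\|\le Z_1\lesssim t^{-d/4-3/2}$ give $\|u_t\|\gtrsim t^{-d/4-1}$.

### Part (ii)

Under (T), Proposition 5 and (9) give energy decay with constants that depend on the data only through Sobolev norms. These norms are translation invariant.

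If (T) fails, there are points $x_n$ with $\int_{|y-x_n|\le n}b<1/n$. Since $b$ is Lipschitz and nonnegative, $b(\cdot+x_n)\to0$ locally uniformly. Let the data be supported in $|x|\le R_0$, and let $E_n$ be the energy of the solution whose data are translated by $x_n$. Finite propagation speed gives, for each fixed $t$,
$$E_n(t)\ge E(0)\exp\Big(-2t\sup_{|x-x_n|\le R_0+t}b(x)\Big)\longrightarrow E(0)>0\qquad(n\to\infty).$$
So the decay is not uniform. ∎
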